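\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The coefficients of the global basis of an irreducible $U_q(sp_{2n})$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, up to a power of $q$, the coefficients of the canonical bases of the irreducible $U_q(sp_{2n})$-modules on the bases of tabloids are exactly the elements of $\Z[q^2]$. All of them occur for the highest weights $2\Lambda_n$, and all of them occur in a single rank.
\end{abstract}

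\section{Introduction}

Every irreducible finite-dimensional module $V(\lambda)$ over a quantum enveloping algebra has a global, or canonical, basis \cite{Ka,Lu}. One way to make this basis explicit is to embed $V(\lambda)$ in a tensor product of $q$-exterior powers, one for each column of $\lambda$, and to expand it on the pure tensors. For $sl_n$ this is done by the algorithm of Leclerc and Toffin \cite{LT}. The coefficients are then parabolic Kazhdan-Lusztig polynomials \cite{FKK,Br}, so they lie in $\mathbb{N}[q]$. When $\lambda$ has two columns the nonzero ones are powers of $q$ \cite{LM}. Polo \cite{Po} proved that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan-Lusztig polynomial of some symmetric group.

Here we consider $sp_{2n}$. Lecouvey \cite{Lec} gave an algorithm for the expansion
\[
G(T)=\sum_{\tau}d_{\tau,T}(q)\,v_\tau
\]
of the canonical basis on a basis indexed by tabloids. His main theorem says that the matrix $(d_{\tau,T})$ is unitriangular, with $d_{\tau,T}\in q\Z[q]$ for $\tau\neq T$. When $\lambda$ has one column he showed that the nonzero entries are powers of $q$. For level one in type $C_\infty$, Bowman, Muth, Speyer and Sutton \cite{BMSS} have since identified the canonical basis coefficients with graded decomposition numbers. With more columns positivity fails: Toffin found an entry $-q^4$ by computer \cite[\S5]{Lec}, and Tsuchioka found negative coefficients in tensor powers of the vector representation (see \cite{BD}). To our knowledge only isolated examples of this kind were known.

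The purpose of this article is to determine which polynomials occur, up to a power of $q$. We add a parity condition to Lecouvey's theorem, and we prove that there is no other condition (Theorem \ref{main}):
\begin{itemize}
\item every $d_{\tau,T}$ is an even or an odd polynomial;
\item for every $P\in\Z[q^2]$ and every large enough $k$, the polynomial $q^kP$ is a coefficient $d_{\tau,T}$ of some $V(2\Lambda_n)$;
\item up to a power of $q$, the polynomial $P$ occurs in every $V(\lambda)$ for which $\lambda$ has two sufficiently tall columns;
\item for each fixed $n\geq15$, every such $P$ occurs, up to a power of $q$, in some $U_q(sp_{2n})$-module $V(\lambda)$.
\end{itemize}
The number two of columns is optimal, by the one-column formula of \cite{Lec}. We do not control the least power of $q$: we have neither proved nor disproved that every even or odd element of $q\Z[q]$ is itself a coefficient. Polo's theorem has the same limitation. In type $A$, even the unboundedness of the coefficient of $q$ was proved only recently, by Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV}. We do not claim that $15$ is the least possible rank.

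The proof goes as follows. We encode a tabloid by a sequence of subsets, and we construct operators on such sequences which raise the rank and send canonical vectors to canonical vectors. A recursion on these operators produces a large supply of pairs of polynomials $(p,p')$. We then compute Toffin's vector by hand, and use two of its coefficients, of opposite signs, to turn each pair into a coefficient $q^k(p-p')$. It remains to check that every polynomial is such a difference.

The encoding is that of quantum skew Howe duality \cite{CKM,ST}, and our operators can be drawn as webs. Recognizing canonical vectors from the degrees in a state sum is a method used for webs in \cite{KK,GLTV}. The word ``tight'' is borrowed from Lusztig \cite{Lu2}.

\section{Background}

We follow the conventions of \cite{Lec}, where more details can be found.

\subsection{The representation $W(\lambda)$}

The algebra $U_q(sp_{2n})$ is generated over $\mathbb{C}(q)$ by $e_i,f_i,t_i^{\pm1}$ for $1\leq i\leq n$. We have $q_i=q$ for $i<n$ and $q_n=q^2$. The element $t_i$ acts on a vector of weight $\mu$ by $q_i^{\mu(h_i)}$, and $e_i^{(r)},f_i^{(r)}$ are the divided powers. On a tensor product,
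\begin{equation}
f_i(x\otimes y)=f_ix\otimes y+t_ix\otimes f_iy,\qquad
e_i(x\otimes y)=e_ix\otimes t_i^{-1}y+x\otimes e_iy. \label{cop}
\end{equation}

A column is a subset $C$ of $\{1,\dots,n,\overline n,\dots,\overline 1\}$, and its height is its cardinality. The module $W(\Lambda_p)$ has a basis $\{v_C\}$ indexed by the columns of height $p$. For $i<n$ the action is given by (\ref{cop}) on $v_C=v_{C_+}\otimes v_{C_-}$, where $C_+$ and $C_-$ are the unbarred and barred parts of $C$. Here $f_i$ changes $i$ into $i+1$ in $C_+$, and $\overline{i+1}$ into $\overline i$ in $C_-$. The operator $f_n$ changes $n$ into $\overline n$ in $C$. The $e_i$ make the reverse changes. The result is $0$ if the letter to be changed is absent or the new letter is already present.

Write a dominant weight as $\lambda=\Lambda_{p_1}+\dots+\Lambda_{p_m}$ with $p_1\leq\dots\leq p_m$. The $p_c$ are the heights of the columns of $\lambda$. We allow $p_c=0$, with $\Lambda_0=0$ and $W(\Lambda_0)$ the trivial module. Set
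\[
W(\lambda)=W(\Lambda_{p_1})\otimes\dots\otimes W(\Lambda_{p_m}).
\]
A tabloid $\tau$ is a sequence of columns $C_c$ of heights $p_c$, and the vectors $v_\tau=v_{C_1}\otimes\dots\otimes v_{C_m}$ form a basis of $W(\lambda)$. The vector $v_\lambda$ with $C_c=\{1,\dots,p_c\}$ for all $c$ generates $V(\lambda)$.

\subsection{Canonical bases}

The bar involution of $U_q(sp_{2n})$ fixes the $e_i,f_i$ and inverts $q$ and the $t_i$. It induces an involution of $V(\lambda)$ which fixes $v_\lambda$. A vector of $V(\lambda)$ fixed by it will be called \emph{invariant}. The divided powers preserve invariant vectors.

The canonical basis $\{G(T)\}$ of $V(\lambda)$ consists of invariant weight vectors. It is indexed by certain tabloids $T$, the symplectic tableaux. By \cite{Ka}, there is a basis $\mathbf B$ of $U_q^-(sp_{2n})$, made of weight vectors, such that for every $\lambda$ the nonzero vectors $bv_\lambda$ with $b\in\mathbf B$ are the $G(T)$.

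\begin{theorem}\label{lec}
{\rm(Lecouvey \cite[\S4.3]{Lec})} Write $G(T)=\sum_\tau d_{\tau,T}v_\tau$. Then $d_{T,T}=1$, and $d_{\tau,T}\in q\Z[q]$ for $\tau\neq T$. There is a total order on tabloids for which $d_{\tau,T}=0$ unless $\tau\trianglelefteq T$.
\end{theorem}

We call the $G(T)$ the \emph{canonical vectors} and the $d_{\tau,T}$ the \emph{coefficients} of $V(\lambda)$. A vector is \emph{pure} if it is the sum of one basis vector $v_\sigma$ and a $q\Z[q]$-linear combination of basis vectors.

\begin{lemma}\label{recog}
A pure invariant vector of $V(\lambda)$ is canonical.
\end{lemma}

\begin{proof}
Write it as $\sum c_TG(T)$. The square matrix $(d_{S,T})$ indexed by the symplectic tableaux is unitriangular over $\Z[q]$, so $c_T\in\Z[q]$. Invariance gives $c_T\in\Z$. Setting $q=0$ shows that one $c_T$ equals $1$ and the others vanish.
\end{proof}

\subsection{Tabloids as sequences of subsets}

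Let $I=\{1,\dots,2m\}$. We identify $v_\tau$ with the sequence $(S_1,\dots,S_n)$ of subsets of $I$ defined by
\[
2c-1\in S_j\iff j\in C_c,\qquad\qquad 2c\in S_j\iff\overline j\notin C_c .
\]
The $S_j$ are called the \emph{lanes}. Their sizes depend only on the weight of $\tau$. For $A,B\subset I$ put $A^c=I\setminus A$ and
\[
\br AB=\#\{(a,b)\in A\times B:\ a<b\}.
\]
We do not distinguish between an element and a singleton.

For $i<n$, the operators $f_i^{(r)}$ and $e_i^{(r)}$ affect only the pair $(S,S')=(S_i,S_{i+1})$. They act on it by
\begin{align}
f^{(r)}(S,S')&=\sum_{Z\subset S\setminus S',\ |Z|=r}q^{\br{S\setminus Z}{Z}-\br{S'}{Z}}\,(S\setminus Z,\ S'\cup Z),\label{f}\\
e^{(r)}(S,S')&=\sum_{Z\subset S'\setminus S,\ |Z|=r}q^{\br{Z}{S'\setminus Z}-\br{Z}{S}}\,(S\cup Z,\ S'\setminus Z).\label{e}
\end{align}
For $r=1$ this is (\ref{cop}) applied to the $2m$ half-columns. The general case follows by summing over the orders in which the elements of $Z$ are moved, which produces the factor $[r]!$. In particular,
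\begin{equation}
f^{(|S|-|S'|)}(S,S')=(S',S)\qquad\text{if }S'\subset S. \label{swap}
\end{equation}

The operator $f_n$ affects only the last lane, by
\begin{equation}
f_n(S)=\sum_{\{2c-1,2c\}\subset S}q^{2\sum_{b<c}(|S\cap\{2b-1,2b\}|-1)}\,(S\setminus\{2c-1,2c\}). \label{fn}
\end{equation}
In particular $f_n^{(m)}(I)=(\emptyset)$.

\section{Tight operators}

\subsection{Local operators}

\begin{lemma}\label{prefix}
Let $\lambda'$ be a dominant weight in rank $n'$. Let $\sigma$ be a sequence of $n-n'$ lanes such that $(\sigma,v_{\lambda'})$ is an invariant vector of a $U_q(sp_{2n})$-module $V(\lambda)$. Then $x\mapsto(\sigma,x)$ sends the invariant vectors of $V(\lambda')$ to invariant vectors of $V(\lambda)$.
\end{lemma}

\begin{proof}
By (\ref{f}) and (\ref{fn}), this map intertwines $f_i$ with $f_{i+n-n'}$. The module $V(\lambda')$ is spanned by the vectors $f_{i_1}\cdots f_{i_s}v_{\lambda'}$. These are invariant, and so are their images.
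\end{proof}

A \emph{local operator} is a composite of steps of two kinds:
\begin{itemize}
\item the insertion of a lane $I$ or $\emptyset$ at some position;
\item the application of (\ref{f}) or (\ref{e}) to two adjacent lanes.
\end{itemize}
It can be applied to any block of consecutive lanes in a longer sequence, the other lanes being left unchanged.

\begin{definition}
A local operator is \emph{tight}, for given sizes of the lanes, if it sends every sequence of lanes of these sizes to a pure vector.
\end{definition}

A tight operator sends pure vectors to pure vectors. Hence composites of tight operators are tight.

\begin{proposition}\label{tight}
A tight operator, applied to a block of lanes of a canonical vector, gives a canonical vector. Each insertion increases the rank and all the column heights by $1$.
\end{proposition}

\begin{proof}
By Lemma \ref{recog}, it suffices to see that each step preserves invariant weight vectors. This is clear for (\ref{f}) and (\ref{e}).

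The vector $(I,v_\lambda)$ is the highest weight vector obtained by raising the rank and all the heights by $1$. So Lemma \ref{prefix} allows us to insert $I$ at the far left. Since the lane sizes are constant on a weight vector, (\ref{swap}) allows us to move this lane to any position. To insert $\emptyset$, move $I$ to the far right, change it into $\emptyset$ by $f_{n+1}^{(m)}$, and move it back by (\ref{swap}).
\end{proof}

\subsection{Three tight operators}

Inserting $\emptyset$ to the right of a lane $S$ and applying $f^{(r)}$ gives
\[
\Sigma_r(S)=\sum_{Z\subset S,\ |Z|=r}q^{\br{S\setminus Z}{Z}}\,(S\setminus Z,\ Z).
\]
Inserting $I$ to the left of $S$ and applying $f^{(r)}$ gives
\[
\Phi_r(S)=\sum_{Z\subset S^c,\ |Z|=r}q^{\br{S^c\setminus Z}{Z}}\,(Z^c,\ S\cup Z).
\]
The exponents are nonnegative, and they vanish only when $Z$ consists of the $r$ smallest available elements. So $\Sigma_r$ is tight when $r\leq|S|$, and $\Phi_r$ is tight when $r\leq|S^c|$.

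Now consider two lanes $(y,J)$ of sizes $1$ and $r$. Let $\Gamma_s$ be the operator which applies $\Phi_s$ to the first lane and then $f$ to the last two lanes.

\begin{lemma}\label{close}
The operator $\Gamma_s$ is tight when $r<s<2m$.
\end{lemma}

\begin{proof}
The terms of $\Gamma_s(y,J)$ are indexed by a set $K\subset I\setminus y$ of size $s$ and an element $w\in B\setminus J$, where $B=K\cup y$. With $H=B^c$, the corresponding term is
\begin{equation}
q^E\,(K^c,\ B\setminus w,\ J\cup w),\qquad E=\br HK+\br Bw-\br Jw. \label{E}
\end{equation}
Put
\[
\alpha=\br{J\cap H}{w},\qquad\beta=\br{B\setminus J}{w},\qquad\gamma=\#\{c\in K:\ c\geq w\}.
\]
Then $E=\br HK+\beta-\alpha$ and $\br HK\geq\alpha\gamma$. The set $B\setminus J$ has at least $s+1-(r-\alpha)\geq\alpha+2$ elements. Of these, $\beta$ are smaller than $w$, and all the others but at most one are counted by $\gamma$. Hence $\beta+\gamma\geq\alpha+1$.

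If $\alpha\geq1$, then $E\geq\gamma+\beta-\alpha\geq1$. If $\alpha=0$, then $E=\br HK+\beta\geq0$. So $E=0$ forces $K$ to consist of the $s$ smallest elements of $I\setminus y$, and $w$ to be the least element of $B\setminus J$. Conversely, this choice gives $\br HK=\beta=0$. Then $\gamma\geq1$, so $\alpha=0$ and $E=0$.
\end{proof}

\subsection{Realizable families}

From now on $t=q^2$.

\begin{definition}
Let $Y\subset I$ with $|Y|\geq2$. A family $p=(p_y)_{y\in Y}$ of elements of $\Z[t,t^{-1}]$ is \emph{realizable} if there exist a tight operator $F$ on two lanes of sizes $1$ and $|Y|-1$, a sequence of lanes $\omega$ and an integer $k$ such that the coefficient of $\omega$ in $F(y,J)$ is
\[
q^{k-\br Yy}p_y\quad\text{if }y\cup J=Y,\qquad\text{and}\quad0\quad\text{otherwise.}
\]
The \emph{cost} of the realization is the number of insertions in $F$.
\end{definition}

Multiplying a family by a power of $t$ does not affect its realizability. For a family $p$ on $Y$ and $j\in I$, define
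\begin{equation}
X_j(p)=\begin{cases}
p_j&\text{if }j\in Y,\\[1mm]
\sum_{y\in Y}t^{\br{Y\setminus y}{j}-\br Yy}\,p_y&\text{if }j\notin Y.
\end{cases}\label{X}
\end{equation}

\begin{proposition}\label{rules}
\ 

{\rm(i)}: If $K\subset Y^c$ and $|K|\geq|Y|$, the family $(t^{\br Ky})_{y\in Y}$ is realizable with cost $1$.

{\rm(ii)}: If $p$ on $Y$ and $p'$ on $Y'$ are realizable with costs $h$ and $h'$, then $(X_j(p)\,p'_j)_{j\in Y'}$ is realizable with cost $h+h'+3$.

{\rm(iii)}: Put $x^*=2m+1-x$. If an ordered pair is realizable on $\{a<b\}$, then the same ordered pair is realizable on $\{b^*<a^*\}$.
\end{proposition}

\begin{proof}
(i) Take $F=\Gamma_{|K|}$ and $\omega=(K^c,K,Y)$. In (\ref{E}), the sequence $\omega$ arises exactly when $w=y$ and $y\cup J=Y$. Then $H=K^c\setminus y$, and
\[
E=\br{K^c}{K}-\br yK+\br Ky-\br Yy=\br{K^c}{K}-|K|+2\br Ky-\br Yy .
\]

(ii) Let $(F,\omega,k)$ realize $p$, and put $r=|Y|-1$. Define a tight operator $L$ on one lane $j$ of size $1$ in three stages:
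\begin{itemize}
\item apply $\Phi_r$, which gives terms $(Z^c,\ Z\cup j)$;
\item apply $\Sigma_1$ to each of these two lanes, which gives terms $(R,y,Z',j')$ with $R\cup y=Z^c$ and $Z'\cup j'=Z\cup j$;
\item apply $F$ to the middle lanes $(y,Z')$.
\end{itemize}
Consider the coefficient of $(Y^c,\omega,j')$ in $L(j)$. The condition $R=Y^c$ gives $Z=Y\setminus y$. The definition of $F$ then gives $Z'=Z$, hence $j'=j$. So there is one term for each $y\in Y$ with $j\notin Y\setminus y$. It is $p_y$ times the power of $q$ with exponent
\[
\bigl(\br{Z^c}{Z}-\br jZ\bigr)+\br Ry+\br Zj+k-\br Yy .
\]
We have $\br{Z^c}{Z}=\br RZ+r-\br Yy$ and $\br jZ=r-\br Zj$. So this exponent equals
\[
\br{Y^c}{Y}+k+2\br{Y\setminus y}{j}-2\br Yy .
\]
The coefficient is therefore $q^{\br{Y^c}{Y}+k}X_j(p)$ if $j'=j$, and $0$ otherwise.

Let $(F',\omega',k')$ realize $p'$. Given $(j,J)$, apply $L$ to the first lane and then $F'$ to the last two lanes. This operator and the sequence $(Y^c,\omega,\omega')$ realize the stated family.

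(iii) Let $\rho$ reverse the order of the lanes and apply $x\mapsto x^*$ in each of them. Conjugation by $\rho$ exchanges (\ref{f}) and (\ref{e}). So $\rho F\rho$ is a tight operator when $F$ is. Since $\rho(a,b)=(b^*,a^*)$ and $\rho(b,a)=(a^*,b^*)$, it suffices to replace $(F,\omega)$ by $(\rho F\rho,\rho\omega)$.
\end{proof}

\section{Computation of the coefficients}

\subsection{Parity}

For $\tau=(S_1,\dots,S_n)$, let $n_c$ be the number of lanes containing $2c-1$, and put
\[
\epsilon(\tau)=\sum_{i<j}\br{S_i}{S_j}+\sum_{c=1}^m\binom{n_c}{2}.
\]

\begin{proposition}\label{parity}
We have $d_{\tau,T}(-q)=(-1)^{\epsilon(\tau)+\epsilon(T)}d_{\tau,T}(q)$.
\end{proposition}

\begin{proof}
Moving $z$ from $S_i$ to $S_{i+1}$ changes $\epsilon$ by $\br{S_i}{z}-\br{z}{S_{i+1}}$. Modulo $2$, this is $|S_{i+1}|$ plus the exponent in (\ref{f}). Removing $\{2c-1,2c\}$ from $S_n$ changes each of the two sums in $\epsilon$ by $n_c-1$ modulo $2$, and the exponent in (\ref{fn}) is even.

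Define an additive map $\theta$ by $\theta(a(q)v_\tau)=(-1)^{\epsilon(\tau)}a(-q)v_\tau$. By the above, $\theta$ commutes up to sign with each $f_i$ on each weight space. So it fixes each vector $f_{i_1}\cdots f_{i_s}v_\lambda$ up to sign. Hence it preserves $V(\lambda)$ and commutes with the bar involution. By Lemma \ref{recog}, $(-1)^{\epsilon(T)}\theta G(T)=G(T)$.
\end{proof}

\subsection{A canonical vector of $V(2\Lambda_4)$}

When $m=2$ we write $34$ for $\{3,4\}$, and so on. The next vector is the one found by Toffin \cite[\S5]{Lec}.

\begin{lemma}\label{seed}
There is a canonical vector of $V(2\Lambda_4)$ in which $(24,13,12,34)$ has coefficient $q^3$ and $(34,12,12,34)$ has coefficient $-q^4$.
\end{lemma}

\begin{proof}
Let $x\mapsto x'$ exchange $1$ with $2$ and $3$ with $4$. By (\ref{fn}), $f_4$ changes a last lane $I\setminus x$ into $x'$, with coefficient $1$. Consider the invariant vector
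\[
M=f_3\,f_2\,f_1^{(2)}f_4\,f_3^{(2)}\cdot f_2^{(3)}f_4\,f_3^{(3)}f_4^{(2)}\,(I,I,I,I).
\]
The four operators to the right of the dot give $\sum_dq^{4-d}(I,d,I,d')$. The other five act as follows.
\begin{itemize}
\item $f_3^{(2)}$ moves two elements $y,z$ of $I\setminus d'=\{x,y,z\}$, with exponent $\br{x}{\{y,z\}}$. Then $f_4$ changes the last lane $I\setminus x$ into $x'$.
\item $f_1^{(2)}$ moves $I\setminus\{c,d\}$ for some $c\neq d$, with exponent $\br{c}{I\setminus d}$.
\item $f_2$ moves an element of $\{y,z\}\setminus c$, which we name $y$. The exponent is $\br zy-\br cy$.
\item $f_3$ moves an element $w$ different from $z$ and $x'$, with the exponent $E_3$ below.
\end{itemize}
Therefore
\[
M=\sum q^{E_1+E_2+E_3}\bigl(\{c,d\},\ I\setminus\{c,y\},\ I\setminus\{z,w\},\ \{x',w\}\bigr).
\]
The sum is over $d$, the orderings $(y,z,x)$ of $I\setminus d'$, and the elements $c\notin\{d,y\}$ and $w\notin\{z,x'\}$. With $\mathrm{inv}$ the number of inversions,
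\begin{gather*}
E_1=4-d+\br{c}{I\setminus d},\qquad E_2=\mathrm{inv}(y,z,x)-\br cy,\\
E_3=w-1-\br zw-\br{x'}{w}.
\end{gather*}

We have $E_1\geq0$, with equality only for $(c,d)=(3,4)$. Also $E_2,E_3\geq-1$. If $E_3=-1$, then $z=x'=1$ and $w=2$, so $x=2<y$ and $E_2\geq1$. If $E_2=-1$, then $c<y<z<x$, so $c=d'=1$ and $E_1=4$.

Thus the total exponent is nonnegative. It vanishes only when $(c,d)=(3,4)$ and $(E_2,E_3)$ is $(0,0)$ or $(1,-1)$. These two cases give $(y,z,x,w)=(1,2,4,1)$ and $(4,1,2,2)$. Hence
\[
M\equiv(34,24,34,13)+(34,12,34,12)\pmod q .
\]
Applying $\Sigma_2$ to both lanes of the highest weight vector $(I,I)$ of $V(2\Lambda_2)$ gives the canonical vector
\[
M'=\sum_{|A|=|B|=2}q^{\br{A}{A^c}+\br{B}{B^c}}(A,A^c,B,B^c)\equiv(34,12,34,12)\pmod q .
\]
By Lemma \ref{recog}, $M-M'$ is canonical.

The two sequences in the statement have coefficients $q^5$ and $q^4$ in $M'$. A term of $M$ ending in $(12,34)$ has $\{z,w\}=\{x',w\}=34$. So $\{z,x\}=34$, $w=x$ and $y=d\in\{1,2\}$. Its first lane contains $d$, and hence is not $34$. The first lane is $24$ when $(c,d)=(4,2)$. Then $E_1=2$, and the choices $(z,x)=(3,4)$ and $(4,3)$ contribute $q^3$ and $q^5$. The two coefficients in $M$ are thus $q^3+q^5$ and $0$.
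\end{proof}

\begin{proposition}\label{diff}
Let $m\geq2$ and $u=2m-2$. Suppose that $(p,p')$ is realizable on $\{u,u+1\}$ with cost $h$, and put $n=h+6$. Then $q^k(p-p')$ is a coefficient of $V((m-2)\Lambda_{n-4}+2\Lambda_n)$ for some integer $k$.
\end{proposition}

\begin{proof}
Regard $2\Lambda_4$ as having $m-2$ further columns of height $0$. In Lemma \ref{seed}, the elements $1,2,3,4$ become $u-1,u,u+1,u+2$, and every lane acquires the set $B=\{2,4,\dots,2m-4\}$. Apply $\Sigma_1$ to the first lane and $\Sigma_{m-1}$ to the second. In the resulting canonical vector, the coefficient of
\[
\bigl(B\cup\{u+2\},\ j,\ j',\ B\cup\{u-1\},\ B\cup\{u-1,u\},\ B\cup\{u+1,u+2\}\bigr)
\]
is $q^{m+1}$ for $(j,j')=(u,u+1)$, and $-q^{m+2}$ for $(j,j')=(u+1,u)$.

Let $(F,\omega,k')$ realize $(p,p')$, and apply $F$ to the lanes $j,j'$. By Proposition \ref{tight} we get a canonical vector of the stated module. The sequence above, with $\omega$ in place of $j,j'$, has in it the coefficient
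\[
q^{m+1}q^{k'}p-q^{m+2}q^{k'-1}p'=q^{m+1+k'}(p-p').
\]
\end{proof}

\subsection{Two columns}

In this subsection $m=2$. For a pair $(p,p')$ on $\{a<b\}$, formula (\ref{X}) reads
\begin{equation}
\begin{array}{c|ccccc}
&j<a&j=a&a<j<b&j=b&j>b\\\hline
X_j&p+t^{-1}p'&p&p+p'&p'&tp+p'
\end{array}\label{table}
\end{equation}
Let $\mathcal P_{ab}$, for $1\leq a<b\leq4$, be the smallest sets of pairs satisfying the following rules.
\begin{itemize}
\item[(R1)] $\mathcal P_{ab}$ contains $(1,t^{b-a-1})$ and is stable under multiplication by $t^{\pm1}$.
\item[(R2)] If $(p,p')\in\mathcal P_{ab}$ and $(r,r')\in\mathcal P_{cd}$, then $(X_cr,X_dr')\in\mathcal P_{cd}$, with $X_j$ given by (\ref{table}).
\item[(R3)] $\mathcal P_{ab}=\mathcal P_{5-b,5-a}$.
\end{itemize}
All these pairs are realizable, by Proposition \ref{rules} with $K=Y^c$ in (i).

Write $\overline p(t)=p(t^{-1})$. Replacing $(p,p')$ by $(\overline{p'},\overline p)$ and $(a,b)$ by $(5-b,5-a)$ changes $X_j$ into $\overline{X_{5-j}}$. So this substitution preserves the rules. In particular $\mathcal P_{23}$ is stable under $(p,p')\mapsto(\overline{p'},\overline p)$.

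\begin{proposition}\label{two}
Every $P\in\Z[t,t^{-1}]$ equals $p-p'$ for some $(p,p')\in\mathcal P_{23}$.
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the set of $y$ such that $(y,t)\in\mathcal P_{12}=\mathcal P_{34}$. It contains $t$. Each arrow below is an application of (R2) with $(r,r')=(1,t^{d-c-1})$, followed by multiplication by a power of $t$. The subscript indicates the set $\mathcal P_{ab}$.
\begin{align*}
(y,t)_{12}&\to(1,\ 1+y)_{23}\to(y+1+t,\ t)_{12},\\
(y,t)_{12}&\to(1,\ t+ty)_{24}\to(ty+2t,\ t)_{12},\\
(1,\ 1+y)_{23}&\to(1,\ t+t^2+ty)_{24}\to(ty+2t+t^2,\ t)_{12},\\
(y,t)_{34}&\to(1+y,\ t^2)_{24}\to(t^{-1}y+t^{-1}+t,\ t)_{34}.
\end{align*}
So $\mathcal Y$ is stable under the two maps
\[
\beta(y)=ty+2t,\qquad\delta(y)=t^{-1}y+t^{-1}+t .
\]
It is also stable under the addition of
\[
g=1+t\qquad\text{and of}\qquad h=t^{-1}+2+2t,
\]
the latter because $\delta(ty+2t+t^2)=y+h$.

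If $y_1,y_2\in\mathcal Y$, then $\mathcal P_{23}$ contains $(1,1+y_1)$ and, by the symmetry above, $(1+\overline{y_2},1)$. By (R2) it contains $(1+\overline{y_2},1+y_1)$. It is therefore enough to write $-P$ as $y_1-\overline{y_2}$.

Let $\mathcal A_l$ be the group of Laurent polynomials with exponents in $[-l,l]$. Choose $L\geq2$ with $P\in\mathcal A_{L+1}$. The element $y_0=\delta^L\beta^{2L}(t)$ of $\mathcal Y$ has exponents in $[-L,L+1]$. For $0\leq j\leq2L$, adding $g$ or $h$ after the $j$-th application of $\beta$ changes the final result by $t^{L-j}g$ or $t^{L-j}h$. These additions can be made independently and any number of times. Hence $y_1-\overline{y_2}$ takes all values in $y_0-\overline{y_0}+\mathcal M$, where $\mathcal M$ is the additive monoid generated by
\[
t^kg,\quad t^kh,\quad-t^k\overline g,\quad-t^k\overline h\qquad(|k|\leq L).
\]
Since $y_0-\overline{y_0}\in\mathcal A_{L+1}$, it remains to show that $\mathcal M\supset\mathcal A_{L+1}$.

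The identities
\[
h-\overline g-t\overline g=t,\qquad g+t^{-1}g-\overline h=-t^{-1},
\]
multiplied by powers of $t$, show that $\mathcal M\supset\mathcal A_{L-1}$. If $\mathcal M\supset\mathcal A_l$ with $1\leq l\leq L$, then $\mathcal M\supset\mathcal A_{l+1}$, because
\begin{align*}
t^{l+1}&=t^lg-t^l,&-t^{l+1}&=-t^l\overline h+2t^l+2t^{l-1},\\
-t^{-l-1}&=-t^{-l}\overline g+t^{-l},&t^{-l-1}&=t^{-l}h-2t^{-l}-2t^{1-l}.
\end{align*}
Taking $l=L-1$ and then $l=L$ completes the proof.
\end{proof}

\subsection{Fixed rank}

When many columns are available, two applications of Proposition \ref{rules}(ii) are enough.

\begin{proposition}\label{fixed}
Let $P\in\Z[t]$. For all large $m$ there is a pair $(p,p')$ with $p-p'=P$ which is realizable on $\{u,u+1\}$ with cost $9$, where $u=2m-2$.
\end{proposition}

\begin{proof}
Let $A$ and $K$ be disjoint subsets of $\{1,\dots,u-1\}$ with $0<|A|<|K|$, and put
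\[
Q=\sum_{a\in A}t^{\br aA-\br aK}.
\]
Apply (\ref{X}) to the family $(t^{\br Ky})_{y\in Y}$ of Proposition \ref{rules}(i). We find
\[
(X_u,X_{u+1})=\begin{cases}
t^{|K|}\,(1+Q,\ 1)&\text{if }Y=A\cup\{u+1\},\\
t^{|K|}\,(1,\ 1+tQ)&\text{if }Y=A\cup\{u\}.
\end{cases}
\]

For large $m$, the polynomial $Q$ can be any prescribed nonzero element of $\mathbb N[t^{-1}]$. Indeed, write this element as $\sum_{i=1}^rt^{-l_i}$ with $0\leq l_1\leq\dots\leq l_r$. Choose $A=\{a_1>\dots>a_r\}$ and $K$ so that exactly $l_i+i-1$ elements of $K$ exceed $a_i$. Then add to $K$ enough elements smaller than $a_r$ to have $|K|>r$.

Choose $l\geq\deg P$, and write $t^{-l}P=P_+-P_-$ with $P_\pm\in\mathbb N[t^{-1}]$. Put $Q_1=1+P_+$ and $Q_2=t^{-1}(1+P_-)$. The pair $(1,1)$ is realizable on $\{u,u+1\}$ with cost $1$, by Proposition \ref{rules}(i) with $K=\{1,2\}$. Apply Proposition \ref{rules}(ii) to it twice, with the two families above for $Q=Q_1$ and $Q=Q_2$ respectively. This realizes $t^l(1+Q_1,\ 1+tQ_2)$ with cost $1+4+4$. The difference of its entries is $P$.
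\end{proof}

\subsection{The set of coefficients}

Combining these results, we obtain:

\begin{theorem}\label{main}
The coefficients $d_{\tau,T}\in\Z[q]$ of every $V(\lambda)$ satisfy:

{\rm(i)}: $d_{\tau,T}(-q)=(-1)^{\epsilon(\tau)+\epsilon(T)}d_{\tau,T}(q)$.

\noindent Conversely, let $P$ be any element of $\Z[q^2]$.

{\rm(ii)}: There is an integer $k_0$ such that, for each $k\geq k_0$, the polynomial $q^kP$ is a coefficient of $V(2\Lambda_n)$ for all large $n$.

{\rm(iii)}: There is an integer $N$ with the following property. If $n\geq N$ and $\lambda$ has at least two columns of height $\geq N$, then $q^kP$ is a coefficient of $V(\lambda)$ for some $k$.

{\rm(iv)}: For every $n\geq15$ and all large $m$, the polynomial $q^kP$ is a coefficient of $V((m-2)\Lambda_{n-4}+2\Lambda_n)$ for some $k$.
\end{theorem}

\begin{proof}
Assertion (i) is Proposition \ref{parity}.

(ii) By Propositions \ref{two} and \ref{diff}, some $q^{k_0}P$ is a coefficient of some $V(2\Lambda_N)$. Inserting a lane $I$ raises the rank and keeps this coefficient. Inserting $I$ and applying $\Sigma_2$ to it multiplies the coefficient by $q$, since $(24,13)$ has coefficient $q$ in $\Sigma_2(I)$. Both operations are tight, so (ii) follows from Proposition \ref{tight}.

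(iii) Keep $N$ as in (ii). Choose $b\in\mathbf B$, in rank $N$, such that $q^{k_0}P$ is a coordinate of $bv_{2\Lambda_N}$. Cutting all the columns of $\lambda$ at height $N$ gives a weight $\lambda'=\nu+2\Lambda_N$ in rank $N$, with $W(\lambda')=W(\nu)\otimes W(2\Lambda_N)$. By (\ref{cop}), the component of $bv_{\lambda'}$ in $v_\nu\otimes W(2\Lambda_N)$ is a power of $q$ times $v_\nu\otimes bv_{2\Lambda_N}$. So $bv_{\lambda'}$ is nonzero, hence canonical, and it has a coordinate $q^kP$.

The lanes of $v_\lambda$ are nested, $S_1\supset\dots\supset S_n$, and $v_{\lambda'}=(S_1,\dots,S_N)$. By (\ref{swap}), the sequence $(S_{N+1},\dots,S_n,S_1,\dots,S_N)$ is an invariant vector of $V(\lambda)$. Lemmas \ref{prefix} and \ref{recog} now show that $(S_{N+1},\dots,S_n,\,bv_{\lambda'})$ is a canonical vector of $V(\lambda)$.

(iv) The case $n=15$ follows from Propositions \ref{fixed} and \ref{diff}. For larger $n$, insert lanes $I$.
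\end{proof}

\section{Examples}

Take $m=2$. For $Y=\{a,a+1\}$, the operator $\Gamma_2$ and the sequence $(Y,Y^c,Y)$ realize the pair $(1,1)$ with $k=2$. Let $L_{12}$ and $L_{34}$ be the operators $L$ built from it in Proposition \ref{rules}(ii), for $Y=12$ and $Y=34$. Their relevant coefficients on a lane $j\in\{2,3\}$ are:
\[
\begin{array}{l|cc}
&j=2&j=3\\\hline
(34,12,34,12,j)\text{ in }L_{12}(j)&q^2&q^2+q^4\\
(12,34,12,34,j)\text{ in }L_{34}(j)&q^4+q^6&q^6
\end{array}
\]
Split the first two lanes of the vector of Lemma \ref{seed} as in Proposition \ref{diff}. Apply $L_{12}$ and then $L_{34}$ to the lane $j$, and finally $\Gamma_2$ to the lanes $j,j'$. The result is a canonical vector $G(T)$ of the $U_q(sp_{30})$-module $V(2\Lambda_{15})$. For
\[
\tau=(4,\ 34,12,34,12,\ 12,34,12,34,\ 23,14,23,\ 1,\ 12,34)
\]
we get
\[
d_{\tau,T}=q^3\cdot q^2(q^4+q^6)\cdot q^2-q^4\cdot(q^2+q^4)q^6\cdot q=q^{11}-q^{15}.
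\]
So a nonzero coefficient can vanish at $q=1$.

In the proof of Proposition \ref{two}, the set $\mathcal Y$ contains $t+l(1+t)$ for every $l\geq0$. The pair $(1,1+y)$ then gives coefficients $-q^k(l+(l+1)q^2)$ in the modules $V(2\Lambda_n)$. More generally, Theorem \ref{main} shows that every integer is a coordinate of the canonical basis of some $V(2\Lambda_n)$ specialized at $q=1$.

\end{document}
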